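\documentclass[12pt,letterpaper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\I}{i}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diam}{diam}
\newcommand{\emul}{\stackrel{{}_\ast}{\asymp}}
\newcommand{\gmul}{\stackrel{{}_\ast}{\succ}}
\newcommand{\lmul}{\stackrel{{}_\ast}{\prec}}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GT}{{\mathcal{G}_T}}
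\newcommand{\GL}{{\mathcal{G}_L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Systoles and contraction in the Lipschitz metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenzhen, Rafi and Tao proved that a geodesic of Thurston's Lipschitz
metric whose endpoints have bounded combinatorics fellow travels the
Teichm\"uller geodesic, is strongly contracting, and is stable. We give a
short proof. We project a hyperbolic surface to the time at which its
systole is balanced, and derive all three conclusions from one inequality
for this projection. The only estimate needed on thin surfaces is the
collar lemma.
\end{abstract}

\maketitle

\section{Introduction}

The Teichm\"uller space $\T$ of a surface $S$ of finite type carries both
the Teichm\"uller metric $d_T$ and Thurston's asymmetric Lipschitz metric
$d_L$ \cite{Thu86}. Two points are joined by exactly one $d_T$--geodesic,
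but they may be joined by many $d_L$--geodesics, and these can be far
apart \cite{LRT15}. Lenzhen, Rafi and Tao \cite{LRT12} showed that this
ambiguity is bounded when the endpoints are thick and have bounded
combinatorics. The purpose of this paper is to give a simpler proof of
their theorem and of the contraction properties that accompany it.

In the following statements, all due to \cite{LRT12}, the bounds depend
only on $S$, $\ep$ and $K$. Definitions are recalled in
Section~\ref{Sec:Prelim}.

\begin{introthm}[Fellow traveling]\label{Thm:A}
Let $x,y\in\T$ be $\ep$--thick and have $K$--bounded combinatorics. Every
Lipschitz geodesic $\GL$ from $x$ to $y$ is cobounded and, parametrized by
arc length, fellow travels the Teichm\"uller geodesic from $x$ to $y$.
\end{introthm}

Call a closed set $H\subset\T$ \emph{strongly contracting} if the
$d_L$--closest-point projection to $H$ sends all Lipschitz balls that miss
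$H$ to sets of uniformly bounded diameter.

\begin{introthm}[Contraction for Teichm\"uller geodesics]\label{Thm:B}
Every $\ep$--cobounded Teichm\"uller segment, ray or line is strongly
contracting.
\end{introthm}

\begin{introthm}[Contraction for Lipschitz geodesics]\label{Thm:C}
The geodesic $\GL$ of Theorem~\ref{Thm:A} is strongly contracting.
\end{introthm}

\begin{introcor}[Stability]\label{Cor:D}
In the setting of Theorem~\ref{Thm:A}, every Lipschitz quasi-geodesic from
$x$ to $y$ fellow travels $\GL$ after reparametrization, with a bound that
also depends on the quasi-geodesic constant.
\end{introcor}

\subsection*{Summary of the proofs}

Along a cobounded Teichm\"uller geodesic $\GT$, each curve $\alpha$ is
coarsely shortest at a \emph{balanced time} $t_\alpha$. For $z\in\T$, let
$\sigma(z)$ be the balanced time of a systole of $z$. We show that, for
all $z,w\in\T$,
\begin{equation}\label{Eq:Intro}
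 |\sigma(z)-\sigma(w)|\le
 \max\big\{0,\ d_L(z,w)-d_L(z,\GT)\big\}+C.
\end{equation}
Thus a path from $z$ must spend length $d_L(z,\GT)$ before $\sigma$ begins
to move. This gives Theorem~\ref{Thm:B}. Adding two instances of
\eqref{Eq:Intro} gives Theorem~\ref{Thm:A}, and the other two statements
follow.

The reason for \eqref{Eq:Intro} is the following. A curve balanced far
from $\sigma(z)$ crosses the systole of $z$ many times. By the collar
lemma it is then at least as long on $z$ as on $\GT(\sigma(z))$, up to a
constant factor. We use this observation once at $z$ and once at $w$. At
$z$, it provides a curve that nearly realizes the distance to $\GT$ and is
balanced near $\sigma(z)$. At $w$, it shows that this same curve is long.

\subsection*{Earlier work}

Minsky \cite{Min96} proved the analogue of Theorem~\ref{Thm:B} for $d_T$,
using the inequality $\I(\alpha,\beta)^2\le\Ext_z(\alpha)\Ext_z(\beta)$.
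This inequality fails for hyperbolic length on thin surfaces. To get around
the failure, \cite{LRT12} proves that $d_L(z,w)$ is nearly realized by a
\emph{candidate curve} in a short marking of $z$. That step rests on two
length formulas, one derived from thick-thin and twisting estimates and
the other from a case-by-case surgery on arcs. Fellow traveling is then
deduced from contraction by a short-cut argument and an estimate on the
asymmetry of $d_L$.

Our simplification is that one never has to know which curve realizes the
distance, only where it is balanced. For this it is enough to bound
$\I(\alpha,\beta)$ when $\beta$ is a systole. We therefore need neither
length formula, and Theorem~\ref{Thm:A} needs no short-cut argument. The
candidate curve theorem, which has independent interest, is neither used
nor reproved here.

Several ideas below are borrowed. Lemmas~\ref{Lem:Norm}
and~\ref{Lem:Minsky} and their compactness proofs are essentially those of
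\cite[\S3]{Min96}, where a short curve is also used to bound a length ratio
from below. Corollary~\ref{Cor:CR} is due to Choi and Rafi \cite{CR07}. We
include proofs of all three. Projection by balanced times is used by Masur
and Minsky \cite{MM99}. That the balanced times of short curves locate the
$d_L$--closest point is shown in \cite[\S4]{LRT12}, and the last step in
our proof of \eqref{Eq:Intro} is modeled on a computation there. For
related contraction theorems in Outer space, see \cite{Alg11,Ham14}.

Apart from the classical facts listed in the next section, we quote one
result: Rafi's theorem that bounded combinatorics makes the
\emph{Teichm\"uller} geodesic cobounded. It is also the starting point of
\cite{LRT12}. It serves only to translate the hypothesis of
Theorem~\ref{Thm:A}, and plays no part in \eqref{Eq:Intro} or
Theorem~\ref{Thm:B}.

\section{Preliminaries}\label{Sec:Prelim}

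\subsection*{Notation}

We write $a\lmul b$ if $a\le Cb$, and $a\emul b$ if $a\lmul b\lmul a$. A
term $O(1)$ has absolute value at most $C$. Here $C$ depends only on $S$
and on the thickness constant $\ep$, and in Section~\ref{Sec:Stable} also
on $K$. Dependence on a further parameter $r$ is written $O_r(1)$.

\subsection*{The two metrics}

Let $S$ be connected, oriented and of finite type, with $\chi(S)<0$. We
exclude the thrice-punctured sphere, for which $\T$ is a point. A
\emph{curve} is an isotopy class of essential, non-peripheral simple closed
curves, and $\ell_x(\alpha)$ is its hyperbolic length at $x\in\T$. We use
Thurston's formula \cite{Thu86} and Wolpert's inequality \cite{Wol79}:
\begin{equation}\label{Eq:Thurston}
 d_L(x,y)=\log\sup_\alpha\frac{\ell_y(\alpha)}{\ell_x(\alpha)},
 \qquad\qquad d_L(x,y)\le 2\,d_T(x,y).
\end{equation}
In particular, a bound on $d_T$ bounds $d_L$ in both directions. A
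\emph{Lipschitz geodesic} is a path $\GL$ with $d_L(\GL(s),\GL(t))=t-s$ for
$s\le t$. For $H\subset\T$ we put $d_L(z,H)=\inf_{v\in H}d_L(z,v)$ and
\[
 \pi_H(z)=\{v\in H: d_L(z,v)=d_L(z,H)\},\qquad
 B_L(z,R)=\{w: d_L(z,w)\le R\}.
\]

A \emph{systole} of $z$ is a shortest curve on $z$. The point $z$ is
\emph{$\ep$--thick} if its systoles have length at least $\ep$, and a path
is \emph{$\ep$--cobounded} if all its points are $\ep$--thick. A systole
$\beta$ has length bounded in terms of $S$, so by the collar lemma it has
an embedded collar of definite width \cite{Bus92}. Hence, for every
$z\in\T$, every systole $\beta$ of $z$ and every curve $\alpha$,
\begin{equation}\label{Eq:Collar}
 \ell_z(\beta)\lmul 1
 \qquad\text{and}\qquad
 \I(\alpha,\beta)\lmul\ell_z(\alpha),
\end{equation}
where $\I$ denotes geometric intersection number.

\subsection*{Laminations and quadratic differentials}

Let $\ML$ be the space of compactly supported measured geodesic
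laminations; see \cite{FLP79,PH92}. Weighted curves are dense in $\ML$, and
its projectivization $\PML$ is compact. Length and intersection number
extend to continuous homogeneous functions on $\T\times\ML$ and
$\ML\times\ML$. We have $\I(\lambda,\nu)>0$ exactly when the supports of
$\lambda$ and $\nu$ cross. A lamination that crosses every curve is
minimal, and its complementary regions are ideal polygons with at most one
puncture. Consequently:
\begin{itemize}
\item[($*$)] if $\nu$ crosses every curve, $\lambda\neq0$ and
$\I(\lambda,\nu)=0$, then $\lambda$ and $\nu$ have the same support.
\end{itemize}

Let $\Q\to\T$ be the bundle of unit-area quadratic differentials. The
vertical and horizontal foliations of $q\in\Q$ define laminations
$\nu^\pm(q)\in\ML$, which depend continuously on $q$ and satisfy
$\I(\nu^+(q),\nu^-(q))=1$. No nonzero lamination has zero intersection with
both \cite{HM79,Lev83,GM91}. Thus
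\[
 |\lambda|_q=\max\big\{\I(\lambda,\nu^+(q)),\ \I(\lambda,\nu^-(q))\big\}
\]
is continuous, and positive for $\lambda\ne0$. The unit-speed Teichm\"uller
geodesics are the projections of the orbits of a continuous flow
$q\mapsto q_t$ with $\nu^\pm(q_t)=e^{\pm t}\nu^\pm(q)$. Once an orbit is
fixed, we write $\nu^\pm=\nu^\pm(q_0)$ and
\begin{equation}\label{Eq:Flow}
 |\lambda|_t=|\lambda|_{q_t}
 =\max\big\{e^t\I(\lambda,\nu^+),\ e^{-t}\I(\lambda,\nu^-)\big\}.
\end{equation}
By Mumford's compactness theorem \cite{Mum71}, the mapping class group acts
cocompactly on the set $\Q_\ep$ of differentials over $\ep$--thick points.

\subsection*{Bounded combinatorics}

A short marking $\mu_x$ consists of a pants decomposition of $x$, chosen
greedily by length, and a shortest transverse curve for each pants curve.
Points $x$ and $y$ have \emph{$K$--bounded combinatorics} if, for every
proper subsurface $Y$, annuli included, the subsurface projection
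\cite{MM00} of $\mu_x\cup\mu_y$ has diameter at most $K$ in the curve graph
of $Y$. The definition enters only through the following theorem.

\begin{theorem}[Rafi \cite{Raf05,Raf14}]\label{Thm:Rafi}
Given $\ep$ and $K$, there is $\ep'>0$ such that the Teichm\"uller segment
between any two $\ep$--thick points with $K$--bounded combinatorics is
$\ep'$--cobounded.
\end{theorem}

\section{Length estimates in the thick part}

This section consists of known estimates, proved in the form in which we
need them.

\begin{lemma}\label{Lem:Norm}
If $q\in\Q_\ep$ lies over $x$, then $\ell_x(\lambda)\emul|\lambda|_q$ for
all $\lambda\in\ML$.
\end{lemma}

\begin{proof}
The ratio of the two sides is a continuous positive function on
$\Q_\ep\times\PML$. It is invariant under the mapping class group, which
acts cocompactly.
\end{proof}

\begin{corollary}[Choi--Rafi]\label{Cor:CR}
If $x$ and $y$ are $\ep$--thick, then $d_L(x,y)=d_T(x,y)+O(1)$.
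\end{corollary}

\begin{proof}
Take a flow line with $q_0$ over $x$ and $q_T$ over $y$, where
$T=d_T(x,y)$. By \eqref{Eq:Flow}, $|\lambda|_T\le e^T|\lambda|_0$, with
equality for $\lambda=\nu^-$. Now apply Lemma~\ref{Lem:Norm} at $x$ and
$y$, Thurston's formula, and the density of weighted curves.
\end{proof}

\subsection*{Balanced times}

Let $\GT\colon J\to\T$ be an $\ep$--cobounded Teichm\"uller geodesic,
defined on a closed interval $J$ that may be unbounded. For every curve
$\alpha$ and every $t\in J$, Lemma~\ref{Lem:Norm} gives
\begin{equation}\label{Eq:Thick}
 |\alpha|_t\emul\ell_{\GT(t)}(\alpha)\ge\ep.
\end{equation}
So $\log|\alpha|_t$ is bounded below on $J$, and by \eqref{Eq:Flow} it is
convex and piecewise linear with slopes $\pm1$. It therefore attains its
minimum over $J$ at a unique \emph{balanced time} $t_\alpha\in J$, possibly
an endpoint, and
\begin{equation}\label{Eq:Exp}
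 |\alpha|_t=e^{|t-t_\alpha|}\,|\alpha|_{t_\alpha}\qquad(t\in J).
\end{equation}

\begin{lemma}[Minsky]\label{Lem:Minsky}
There is $D=D(S,\ep)>0$ such that any curves $\alpha,\beta$ with
$|t_\alpha-t_\beta|\ge D$ satisfy
$|\alpha|_{t_\beta}\,|\beta|_{t_\beta}\le D\,\I(\alpha,\beta)$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Exp}, the product $|\alpha|_t|\beta|_t$ is constant for $t$
between $t_\alpha$ and $t_\beta$. In particular the statement is symmetric
in the two curves. If it fails, then after shifting the time parameter we
find $\ep$--cobounded geodesics $\G_n$ and curves $\alpha_n,\beta_n$ with
\[
 t_{\alpha_n}=-T_n,\qquad t_{\beta_n}=T_n\to\infty,\qquad
 \I(a_n,b_n)\to0,
\]
where $a_n=\alpha_n/|\alpha_n|_0$ and $b_n=\beta_n/|\beta_n|_0$. Let $q^n$
be the differential of $\G_n$ at time $0$. By \eqref{Eq:Flow} and
\eqref{Eq:Exp},
\[
 e^{T_n}\I(a_n,\nu^-(q^n))\le|a_n|_{-T_n}=e^{-T_n},\qquad
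 e^{T_n}\I(b_n,\nu^+(q^n))\le|b_n|_{T_n}=e^{-T_n}.
\]
Applying mapping classes and passing to a subsequence, we may assume
$q^n\to q$, $a_n\to a$ and $b_n\to b$, with $|a|_q=|b|_q=1$. For
$\nu^\pm=\nu^\pm(q)$ we obtain
\[
 \I(a,\nu^-)=\I(b,\nu^+)=\I(a,b)=0.
\]
Since $T_n\to\infty$, the entire flow line of $q$ lies in $\Q_\ep$. Along
it, $|\gamma|_t$ is bounded away from zero for each curve $\gamma$. By
\eqref{Eq:Flow}, both $\nu^+$ and $\nu^-$ cross every curve. Now ($*$) says
that $a$ and $b$ have the supports of $\nu^-$ and $\nu^+$ respectively.
These supports cross, which contradicts $\I(a,b)=0$.
\end{proof}

\section{Projecting by the systole}\label{Sec:Projection}

We keep the geodesic $\GT\colon J\to\T$ and the constant $D$. For each
$z\in\T$, choose a systole $\beta$ of $z$ and define
\[
 \sigma(z)=t_\beta\in J.
\]

\begin{lemma}\label{Lem:Systole}
\begin{enumerate}
\item For $t\in J$, we have $\sigma(\GT(t))=t+O(1)$.
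\item For every $z\in\T$ and every curve $\alpha$ with
$|t_\alpha-\sigma(z)|\ge D$, we have
$\ell_z(\alpha)\gmul|\alpha|_{\sigma(z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the chosen systole $\beta$ of $\GT(t)$, the estimates
\eqref{Eq:Collar}, \eqref{Eq:Thick} and \eqref{Eq:Exp} give
$1\gmul|\beta|_t\gmul e^{|t-t_\beta|}$. This is (1). For the chosen systole
$\beta$ of $z$, we use \eqref{Eq:Collar}, Lemma~\ref{Lem:Minsky} and
\eqref{Eq:Thick} in turn:
\[
 \ell_z(\alpha)\gmul\I(\alpha,\beta)
 \gmul|\alpha|_{\sigma(z)}\,|\beta|_{\sigma(z)}
 \gmul|\alpha|_{\sigma(z)}.\qedhere
\]
\end{proof}

We can now prove the main inequality.

\begin{proposition}\label{Prop:Main}
There is $C=C(S,\ep)>0$ such that, for all $z,w\in\T$,
\[
 |\sigma(z)-\sigma(w)|\le
 \max\big\{0,\ d_L(z,w)-d_L(z,\GT)\big\}+C.
\]
\end{proposition}

\begin{proof}
Put $s=\sigma(z)$, $s'=\sigma(w)$ and $h=d_L(z,\GT)$. We first find a curve
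$\alpha$ such that
\begin{equation}\label{Eq:Witness}
 |\alpha|_s\gmul e^h\,\ell_z(\alpha)
 \qquad\text{and}\qquad |t_\alpha-s|<D.
\end{equation}
Since $d_L(z,\GT(s))\ge h$, Thurston's formula and \eqref{Eq:Thick} provide
a curve with the first property. If this curve lacks the second, then
Lemma~\ref{Lem:Systole}(2) forces $e^h\lmul1$. In that case the chosen
systole $\beta$ of $z$ has both properties, because $t_\beta=s$ and
$|\beta|_s\gmul1\gmul\ell_z(\beta)$.

We may assume $|s-s'|\ge2D$. Then $|t_\alpha-s'|\ge|s-s'|-D\ge D$, so
Lemma~\ref{Lem:Systole}(2) applies at $w$. Together with \eqref{Eq:Exp} and
\eqref{Eq:Witness}, it gives
\[
 \ell_w(\alpha)\gmul|\alpha|_{s'}
 \ge e^{|s-s'|-2D}\,|\alpha|_s
 \gmul e^{|s-s'|+h}\,\ell_z(\alpha).
\]
By Thurston's formula, $|s-s'|+h\le d_L(z,w)+O(1)$.
\end{proof}

\begin{corollary}\label{Cor:Near}
If $d_L(z,\GT)\le r$, then $z$ is $\ep e^{-r-1}$--thick and
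$d_T\big(z,\GT(\sigma(z))\big)=O_r(1)$.
\end{corollary}

\begin{proof}
Choose $t\in J$ with $d_L(z,\GT(t))\le r+1$. Thurston's formula gives the
thickness of $z$. Corollary~\ref{Cor:CR}, used with this smaller thickness
constant, gives $d_T(z,\GT(t))=O_r(1)$. Finally $\sigma(z)=t+O_r(1)$, by
Proposition~\ref{Prop:Main} and Lemma~\ref{Lem:Systole}(1).
\end{proof}

Theorem~\ref{Thm:B} is the case $H=\GT$ of the next statement. Note that a
ball $B_L(z,R)$ that misses $H$ has $R\le d_L(z,H)$.

\begin{theorem}\label{Thm:Contract}
Let $H$ be a closed set whose Hausdorff distance from $\GT$, measured with
$d_T$, is at most $r$. If $R\le d_L(z,H)$, then
$\pi_H(B_L(z,R))$ has diameter $O_r(1)$ in both metrics.
\end{theorem}

\begin{proof}
For every $u\in\T$, Wolpert's inequality gives
$d_L(u,H)\le d_L(u,\GT)+2r$. So by Proposition~\ref{Prop:Main},
\[
 d_L(u,u')\le d_L(u,H)
 \quad\Longrightarrow\quad |\sigma(u)-\sigma(u')|\le 2r+C.
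\]
Let $w\in B_L(z,R)$ and $v\in\pi_H(w)$. The implication applies to the
pairs $(z,w)$ and $(w,v)$, so $|\sigma(v)-\sigma(z)|\le4r+2C$. As
$d_L(v,\GT)\le2r$, Corollary~\ref{Cor:Near} puts $v$ within
$d_T$--distance $O_r(1)$ of $\GT(\sigma(v))$, and hence of
$\GT(\sigma(z))$.
\end{proof}

\section{Fellow traveling, contraction and stability}\label{Sec:Stable}

Let $x$ and $y$ be $\ep$--thick with $K$--bounded combinatorics, and put
$T=d_T(x,y)$ and $d=d_L(x,y)$. Let $\G\colon\RR\to\T$ be a unit-speed
Teichm\"uller line with $\G(0)=x$ and $\G(T)=y$, and let $\GT$ be its
restriction to $[0,T]$. By Theorem~\ref{Thm:Rafi}, the results of
Section~\ref{Sec:Projection} apply to $\GT$, with constants depending on
$S$, $\ep$ and $K$. Lemma~\ref{Lem:Systole}(1) and Corollary~\ref{Cor:CR}
give
\begin{equation}\label{Eq:Ends}
 \sigma(x)=O(1),\qquad \sigma(y)=T+O(1),\qquad d=T+O(1).
\end{equation}
Let $\GL\colon[0,d]\to\T$ be any Lipschitz geodesic from $x$ to $y$. Here
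is the precise form of Theorem~\ref{Thm:A}.

\begin{theorem}\label{Thm:Fellow}
The geodesic $\GL$ is uniformly cobounded, and for all $t\in[0,d]$ the
points $\GL(t)$ and $\G(t)$ are at distance $O(1)$, in $d_T$ and in both
directions of $d_L$.
\end{theorem}

\begin{proof}
Let $z=\GL(t)$ and $h=d_L(z,\GT)$. Since $y\in\GT$, we have
$h\le d_L(z,y)=d-t$. Apply Proposition~\ref{Prop:Main} to $(x,z)$ and to
$(z,y)$. In view of \eqref{Eq:Ends},
\[
 \sigma(z)\le t+O(1)
 \qquad\text{and}\qquad
 d-\sigma(z)\le d-t-h+O(1).
\]
Adding these shows that $h=O(1)$, and comparing them shows that
$\sigma(z)=t+O(1)$. By Corollary~\ref{Cor:Near}, $z$ is uniformly thick and
$d_T(z,\G(t))=O(1)$. Wolpert's inequality gives the bounds on $d_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
By Theorem~\ref{Thm:Fellow} and \eqref{Eq:Ends}, the Hausdorff distance
between $\GL$ and $\GT$ is $O(1)$. Take $H=\GL$ in
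Theorem~\ref{Thm:Contract}.
\end{proof}

The hypotheses are symmetric in $x$ and $y$. So every Lipschitz geodesic
from $y$ to $x$ is also at bounded Hausdorff distance from $\GT$, and hence
from $\GL$.

\subsection*{Stability}

We finish with the usual passage from contraction to stability, written out
because $d_L$ is not symmetric. For $k\ge1$, a \emph{$k$--quasi-geodesic}
is a map $c\colon[0,a]\to\T$ such that
\[
 (v-u)/k-k\le d_L(c(u),c(v))\le k(v-u)+k\qquad\text{for } u\le v.
\]
The precise form of Corollary~\ref{Cor:D} is as follows.

\begin{corollary}
If $c$ is a $k$--quasi-geodesic from $x$ to $y$, there is a continuous
nondecreasing surjection $\phi\colon[0,a]\to[0,d]$ with
$d_T\big(c(u),\GL(\phi(u))\big)=O_k(1)$ for all $u$.
\end{corollary}

\begin{proof}
With $C$ as in Proposition~\ref{Prop:Main}, set $L=k(2C+1)$ and $r=kL+k$.
Cut $[0,a]$ into intervals of length $L$, the last possibly shorter. Let
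$z_0=x,z_1,\dots,z_N=y$ be the images of the division points, so that
$d_L(z_j,z_{j+1})\le r$. Call $j$ \emph{near} if $d_L(z_j,\GT)\le r$. The
indices $0$ and $N$ are near.

Let $i<j$ be consecutive near indices. By Proposition~\ref{Prop:Main},
$\sigma$ changes by at most $r+C$ from $z_i$ to $z_{i+1}$, and by at most
$C$ in each later step up to $z_j$. Corollary~\ref{Cor:Near} at $z_i$ and
$z_j$, with Wolpert's inequality, gives the upper bound in
\[
 (2C+1)(j-i-1)-k\le d_L(z_i,z_j)\le 2C(j-i)+O_k(1).
\]
The lower bound is the quasi-geodesic condition. Hence $j-i=O_k(1)$. Every
$c(u)$ is therefore within forward distance $O_k(1)$ of the next $z_j$ with
$j$ near, and so $d_L(c(u),\GT)=O_k(1)$. Put $\tau=\sigma\circ c$. By
Corollary~\ref{Cor:Near}, $c$ is cobounded and
$d_T\big(c(u),\G(\tau(u))\big)=O_k(1)$.

It remains to make $\tau$ monotone. By Corollary~\ref{Cor:CR},
$\tau\colon[0,a]\to[0,T]$ is a quasi-isometric embedding, and by
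\eqref{Eq:Ends}, $\tau(0)=O(1)$ and $\tau(a)=d+O(1)$. Suppose $u<v$ and
$\tau(v)<\tau(u)$. Since $\tau$ starts near $0$ and has bounded jumps, some
$u'\le u$ satisfies $\tau(u')=\tau(v)+O_k(1)$. Then
$v-u\le v-u'=O_k(1)$, so $\tau(u)-\tau(v)=O_k(1)$. Thus $\tau$ is within
$O_k(1)$ of the nondecreasing function $u\mapsto\sup_{[0,u]}\tau$.
Interpolating this function linearly and adjusting its end values, we
obtain $\phi$ of the required kind with $\phi=\tau+O_k(1)$.
Theorem~\ref{Thm:Fellow} completes the proof.
\end{proof}

\end{document}
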